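# Counting strands: a simpler proof of the Dynnikov–Novikov theorem on four quasiperiods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynnikov and Novikov proved that the open level lines of a generic quasiperiodic function with four quasiperiods have a stable strong asymptotic direction. Their proof rests on the structure theory for three quasiperiods. We give a self-contained proof that replaces this theory by a count of level arcs crossing a strip. We also show that one auxiliary clause of their statement, the uniform bound on compact level lines, is false as printed, and we prove it outside a null set of directions.

## 1. Results

Fix $f\in C^\infty(\mathbb T^4)$, a plane $\Pi\in G_{4,2}$ and a level $c$.

- A *leaf* is a plane parallel to $\Pi$, or its image in a quotient of $\mathbb R^4$.
- A *trajectory* is a component of $L\cap\{f=c\}$, where $L\subset\mathbb R^4$ is a leaf. It is *open* if it is unbounded.
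- A *tangency* is a point of $\{f=c\}$ with $df|_\Pi=0$. Leaves and trajectories without tangencies are *regular*.
- The plane $\Pi$ is *resonant* if it shares a nonzero vector with a rational 2-plane. Resonant planes form countably many hypersurfaces in $G_{4,2}$.

**Theorem 1.** There is an open dense set $S\subset C^\infty(\mathbb T^4)$, and for each $f\in S$ an open dense set $X_f\subset G_{4,2}$, such that the following hold for every $\Pi\in X_f$ and every level $c$.

(a) There are a rational hyperplane $\mu\not\supset\Pi$ and a constant $C$ such that, for all $(f',\Pi',c')$ near $(f,\Pi,c)$, every regular open trajectory in every leaf has a parametrization with
$$|\gamma(\tau)-\gamma(0)-\tau\eta|\le C\qquad(\tau\in\mathbb R).$$
Here $\eta$ is a unit vector in $\Pi'\cap\mu$.

(b) If $\Pi$ is not resonant, the compact trajectories in all leaves have uniformly bounded diameter.

Part (a) says that every level is stably topologically completely integrable, with a uniform remainder. Thus Theorem 1 is [DN, Theorem 1], with one difference: there, (b) is asserted for resonant planes too. That assertion cannot be proved.

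**Theorem 2.** For any choice of open dense sets $S$ and $X_f$, there are $f\in S$, $\Pi\in X_f$ and a level that has regular compact trajectories of arbitrarily large diameter.

**Previous work.** For three quasiperiods, Zorich [Z] treated nearly rational directions and Dynnikov [D1, D2] developed the general theory. Novikov [N] outlined the case of four quasiperiods. The only proof I know is in [DN]; the survey [DMN, Theorem 3.1] restates the result. That proof uses the following from [D1, D2], extended to families of functions:

- the interval of levels with open trajectories;
- the tori that carry those trajectories;
- the classification of generic collisions of these tori;
- the behaviour at the boundary of a stability zone.

It aims at a dense set of pairs $(f,\Pi)$, which by itself gives only a residual set $S$. Large compact trajectories are mentioned in [DN], but as a nongeneric phenomenon.

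**What is new.** The proof below uses no result on three quasiperiods. Its core is Section 4, where a strip crossed by the fewest level arcs determines all open trajectories. The same count gives both the topological conclusion and the uniform remainder. The argument for openness of $S$ (Section 6) and Theorem 2 (Section 7) are also new.

Starting from a rational direction is Zorich's idea. Slicing by hyperplanes and passing to a quotient 2-torus come from [N, DN]. The minimal strip is analogous to a magic word in symbolic dynamics. Extending multijets across the diagonal by interpolation is an idea of Ancona and Letendre [AL].

We use Sard's theorem, the Jordan curve theorem, elementary facts about continua (compact connected sets), and the dimension theory of semialgebraic sets [BCR, §2.8].

## 2. General position

A set of tangencies is *$e$-calm* if $\partial_ef$ is positive at all of them, or negative at all of them. A leaf is $e$-calm if its set of tangencies is. A leaf is *critical* if it is not $u$-calm for any $u\in\mathbb R^4$.

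Calmness is used as follows. Suppose that $\partial_uf>0$ at all tangencies in a compact set $Z\subset\{f=c\}$. Let $\nabla_\Pi f$ be the leafwise gradient. For large $M$, the function $f$ strictly increases near $Z$ along the field
$$u+M\nabla_\Pi f.$$
We call the flow $\Phi_s$ of this field the *pushing flow*. It maps each leaf $L$ to $L+su$. For small $s\neq0$, it takes zeros of $f-c$ near $Z$ to points where $f-c$ has the sign of $s$.

Given $e\notin\Pi$, give a leaf *weight* 0 if it is $e$-calm, 2 if it is critical, and 1 otherwise. Call $(\Pi,e)$ *generic* if $\Pi\cap\mathbb Z^4=0$ and the following hold on every level.

1. The leafwise Hessian is not the zero form at any tangency.
2. Every leaf becomes $e$-calm when at most one tangency is ignored.
3. In each coset of $\Pi+\mathbb Re$ in $\mathbb T^4$, the leaves have total weight at most 1, except possibly in one coset, where the total is 2.

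**Proposition.** There is an open dense set $S$ of Morse functions with distinct critical values such that every $f\in S$ has these properties.

- **(G1)** For any $\Pi$, $c$, leaf $L$ and $e\notin\Pi$, the leaf $L+se$ is regular for almost every $s$.
- **(G2)** For any $\Pi$, $c$ and $e\notin\Pi$, some translate of $\Pi+\mathbb Re$ contains only $e$-calm leaves.
- **(G3)** Let $v,w,e,u$ be a basis with $d^2f(u,u)\ne0$ at all critical points of $f$. Put $\Pi_s=\langle v+se,\,w+su\rangle$. Then $(\Pi_s,e)$ is generic for almost every $s$.

The proof is a count of equations, given in Section 6. Until then, fix $f\in S$.

## 3. The set of open trajectories

Let $K=K(\Pi,c)\subset\mathbb T^4$ be the image of the union of all open trajectories, regular or not. We use the same letter for its preimages.

**Lemma 1.** The set $K$ is closed. If a compact set misses $K$, the trajectories meeting it have bounded diameter, uniformly for all nearby $(f,\Pi,c)$.

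*Proof.* Suppose that the data converge, that $p_i\to p$, and that the diameters of the trajectories through $p_i$ tend to infinity. For each $\rho$, these trajectories eventually contain continua that join $p_i$ to the boundary of its $\rho$-ball within that ball. A Hausdorff limit does the same for $p$. Hence $p\in K$. ∎

For a rational subspace $V\subset\mathbb R^n$, put $V_{\mathbb Z}=V\cap\mathbb Z^n$ and $\mathbb T_V=V/V_{\mathbb Z}$. A closed set $F\subset\mathbb T^n$ is *$V$-bounded* if all components of its preimage in $\mathbb R^n/V_{\mathbb Z}$ are compact. Our main task is to make $K$ $\mu$-bounded for a hyperplane $\mu$.

**Lemma 2.** If $F$ is $V$-bounded, so is a closed neighbourhood of $F$, with components of uniformly bounded diameter. Consequently, $F$ is $V$-bounded if and only if all loops in some neighbourhood of $F$ have homology class in $V$.

*Proof.* Each compact component has a bounded open neighbourhood whose boundary misses the preimage of $F$. The projections of finitely many such neighbourhoods cover $F$. A small closed neighbourhood of $F$ is still covered by them and still misses their projected boundaries. This proves the first claim. The second follows by passing to a polyhedral neighbourhood. ∎

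By Lemmas 1 and 2, $V$-boundedness of $K$ survives small perturbations of $(f,\Pi,c)$. Also, disjoint loops on a 2-torus have intersection number zero, which gives:

**(P)** Let $N,N'$ be disjoint closed subsets of a 2-torus, with $N$ not $0$-bounded. Then $N'$ is $\Lambda$-bounded for some rational line $\Lambda$. If $N$ is bounded with respect to a rational line, that line can be taken as $\Lambda$.

Suppose $V\subset E$, $\Pi\subset E$ and $\dim E=\dim V+1$. We call the cylinders $(p+E)/V_{\mathbb Z}\cong\mathbb T_V\times\mathbb R$ *slices*. The components of $K$ in a slice are *bands*.

**Lemma 3 (tilting).** Suppose that $E$ is rational and that, for each $c$, some coset $E_c\subset\mathbb T^4$ of $E$ meets $K(\Pi,c)$ in a $V$-bounded set. Then there is $\delta>0$ with the following property. Let $(\Pi',E')$ be $\delta$-close to $(\Pi,E)$, with $V+\Pi'\subset E'$, and let $E'$ meet every open $\delta$-ball of $\mathbb T^4$. Then the bands for $(\Pi',E')$ have uniformly bounded diameter, on all levels.

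*Proof.* Fix $c$. By Lemmas 1 and 2, there are $\rho,A>0$ such that, for $(\Pi',c')$ near $(\Pi,c)$, the part of $K(\Pi',c')$ within distance $2\rho$ of $E_c$ is $V$-bounded, with components of diameter less than $A$. Finitely many such choices cover the range of $f$.

If $\delta<\rho$, the tori $\mathbb T_V\times\{z\}$ of any $E'$-slice come within $\rho$ of $E_c$ for a set of heights $z$ with bounded gaps. If $E'$ is close enough to $E$, they stay within $2\rho$ throughout $[z-A,z+A]$. No band can cross such a layer. ∎

Next consider a torus of dimension $\dim V+2$, covered by $\mathbb T_V\times\mathbb R^2$ with linear coordinates $(y,z,t)$, whose slices are the sets $t=\mathrm{const}$. Define the bands of any closed subset $F$ as we did for $K$.

For a band $B$, let $B^\downarrow$ be the set of points of its slice that can be joined to $z=-\infty$ by a path in a leaf avoiding $B$. Define $B^\uparrow$ using $z=+\infty$. Call $F$ *layered* if:

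- its bands have uniformly bounded diameter;
- $B^\downarrow\cap B^\uparrow$ is null for each band;
- any two distinct bands in one slice can be labelled $B,B'$ so that the open sets $B^\uparrow$ and $B'^\downarrow$ intersect and cover almost all of the slice.

**Lemma 4 (flattening).** For a layered $F$, one can assign to each band $B$ a vertical segment $I(B)$ of the $(t,z)$-plane, possibly a point, so that:

- distinct bands have disjoint segments;
- $I(B)$ has the same $t$ as $B$ and is at uniformly bounded distance from its projection;
- the relation $\bigcup_B B\times I(B)$ is closed and invariant under deck translations.

The segments therefore define a closed subset $N(F)$ of the quotient 2-torus. For rational $V'\supset V$, the set $F$ is $V'$-bounded if and only if $N(F)$ is $V'/V$-bounded.

*Proof.* Give $\mathbb T_V$ volume 1. For large $M$ put
$$a(B)=\operatorname{vol}(B^\downarrow\cap\{z>-M\})-M,\qquad b(B)=M-\operatorname{vol}(B^\uparrow\cap\{z<M\}).$$
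Then $\min_Bz\le a(B)\le b(B)\le\max_Bz$. Let $I(B)=\{t\}\times[a(B),b(B)]$. For two bands labelled as above,
$$a(B')-b(B)=\operatorname{vol}(B^\uparrow\cap B'^\downarrow)>0.$$

Suppose points of bands $B_i$ converge to a point of $B$. Then every Hausdorff limit of the $B_i$ lies in $B$. So a path that avoids $B$, translated into the slice of $B_i$, eventually avoids $B_i$. Fatou's lemma gives $\liminf a(B_i)\ge a(B)$ and $\limsup b(B_i)\le b(B)$. Thus the relation is closed.

Bands and segments are connected. Hence, in the cover associated with $V'$, the relation matches the compact relatively open subsets on its two sides. This proves the last assertion. ∎

## 4. Counting strands

In this section $V$ is rational of dimension 2 or 3, and $\Pi=\langle\eta,w\rangle$, where $w\notin V$ and $\eta\in V$ spans a line dense in $\mathbb T_V$. Fix $c$ and a slice $(p+V+\Pi)/V_{\mathbb Z}$. Its leaves are the planes
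$$(x,z)\mapsto(y+x\eta,\ z),\qquad y\in\mathbb T_V.$$
Almost all of them are regular, by (G1). The word "zero" refers to the function $f-c$.

Let $B$ be a nonempty compact relatively open part of $K$ in this slice. Choose a bounded open set $O$ with $K\cap O=K\cap\overline O=B$. By Lemma 1, long trajectories miss $\partial O$. This remains true after small perturbations of the data $f,c,p,w$ and $\eta\in V$.

### Gates

A *window* is a strip $[x_1,x_2]\times\mathbb R$ in a leaf, so wide that any trajectory meeting both of its sides misses $\partial O$. Its *crossings* are the components of its zero set that meet $O$ and both sides. A window is *regular* if, within $\overline O$, it has no tangency and its zero set is transverse to its sides. Regular windows exist by Sard's theorem, and their crossings are finitely many arcs.

**Choose a regular window with the least possible number $r$ of crossings.**

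All windows of the same width whose left side lies over a small open ball $Y\subset\mathbb T_V$ are then regular and have $r$ crossings. Call these windows *gates*, and number their crossings from the bottom. Fix a smaller closed ball $Y_0\subset Y$. Since the line $\mathbb R\eta$ is dense, there is $l$ such that every window of width $l$ contains a gate based in $Y_0$.

These properties survive small perturbations of the data, with the same $r$ and $l$. Indeed, regular arcs persist, and a limit of crossings lies in a crossing.

In a regular leaf, the window spanned by two gates has at least $r$ crossings, by minimality. Each begins with a crossing of the first gate and ends with a crossing of the second. So there are exactly $r$, and they join the gate crossings in order. This gives three facts.

- **(S1)** A regular leaf has exactly $r$ open trajectories in $O$, called *strands*. The $j$th runs from $x=-\infty$ to $x=+\infty$ through the $j$th crossing of every gate.
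- **(S2)** In any leaf, a window spanned by two gates contains a zero continuum through the $j$th crossings of all its gates. To see this, take a limit of strands. In particular, all gate crossings lie on open trajectories.
- **(S3)** A nearby parallel slice has $r'\le r$ strands in $O$, with $r'\equiv r\pmod 2$. If $r'=r$, they pass through our gates as in (S1). Indeed, a strand crosses a gate an odd number of times, and a closed trajectory an even number of times.

A *$j$-pinch* is a zero continuum in a leaf that contains the $j$th and $(j+1)$st crossings of one gate.

**Lemma 5.** The set $B$ consists of finitely many bands. Each contains a nonempty block of consecutive strands, with the same numbers in every regular leaf. If $B$ is a single band, then for each $1\le j<r$ it has a $j$-pinch of width at most $6l$.

*Proof.* Let $B_j$ be the union of all leafwise zero continua of width at most $2l$ that contain the $j$th crossing of a gate based in $Y_0$. These sets are compact and connected. They cover $B$, since an open trajectory crosses a gate within horizontal distance $l$ of each of its points.

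Suppose $B_i$ meets $B_k$, with $i<k$. Then a zero continuum of width at most $4l$ joins an $i$th crossing to a $k$th crossing. Enclose it in a window of width at most $6l$ spanned by gates based in $Y_0$. By the Jordan curve theorem it meets the continua (S2) numbered $i,\dots,k$. Their union with it is a $j$-pinch for every $i\le j<k$, and $B_i,\dots,B_k$ lie in one band. All the claims follow. ∎

Every compact band lies in some such $B$, so it is itself relatively open in $K$. **From now on $B$ is a single band.**

Orient each strand so that $f>c$ on its left. Consecutive strands run in opposite directions, because only closed trajectories lie between them.

**Lemma 6.** Let $P\subset B$ be a finite set of tangencies with nonzero leafwise Hessian, at most one in each leaf. Suppose that, in each leaf, the tangencies in $B\setminus P$ are $e$-calm for some $e\in V$. Then
$$r\le |P|+1.$$

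*Proof.* By Lemma 5, it suffices to show that a leaf $L$ with a $j$-pinch contains a point of $P$ and has no $j'$-pinch with $j'\ne j$. Take a window $W\subset L$, spanned by gates, that contains the pinches in question.

If $W$ contains no point of $P$, put $D=\varnothing$. Otherwise $f-c$ has nonzero second derivative at that point in some leaf direction, say a positive one. Take a small narrow parallelogram $D$ around the point, with $f-c$ positive on two opposite sides and strictly convex on the other two. The zeros then cut $\partial D$ into at most four arcs. If there are four, their signs alternate.

Take the pushing flow for the part of $B\cap W$ outside a smaller neighbourhood of that point, or for all of $B\cap W$ if $D$ is empty. Use it to push the $j$th strand of a nearby regular leaf $L-se$ into $L$. Choose the sign of $s$ so that the $j$th crossings move up. We obtain a path $\gamma_j$ across $W$ on which $f-c$ has a constant nonzero sign outside $D$. Its ends lie between the $j$th and $(j+1)$st crossings on the two sides of $W$.

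The $j$-pinch, together with the continua (S2) numbered $j$ and $j+1$, separates the two ends of $\gamma_j$ in $W$. So $\gamma_j$ meets $D$, and $L$ contains a point of $P$.

Suppose there is also a $j'$-pinch. Then the zero set separates all four ends of $\gamma_j$ and $\gamma_{j'}$ from one another. Follow each path from each of its ends until it first reaches $D$. These four arms are disjoint and end on four different arcs of $\partial D$. They have the same cyclic order on $\partial D$ as on $\partial W$, so the two arms of $\gamma_j$ end on adjacent arcs. But those two arms have the same sign, a contradiction. ∎

**Lemma 7.** Let $\dim V=2$, so that the slices form a one-parameter family. Suppose that $r\ge2$ and that the slice of $B$ has no critical leaf. Then the nearby slices on one side have at most $r-2$ strands in $O$. Moreover, no other nearby slice has a band with $r$ strands in $O$.

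*Proof.* Any 1-pinch $Z$ has a pushing flow $\Phi_s$, in some direction $u$. Take $s$ small, with the sign that pushes the first crossings down.

Let $Z'$ be a 1-pinch close to $Z$, in this or a nearby slice. Then $\Phi_sZ'$ is a continuum without zeros that joins a point just below a first crossing to a point near a second crossing. Such a continuum persists in neighbouring regular leaves. By (S3), its slice has at most $r-2$ strands in $O$. Taking $Z'=Z$ shows that $u$ is transverse to the slices and proves the first claim.

Now suppose that other slices tending to ours have bands with $r$ strands in $O$. By Lemma 5, a subsequence of their 1-pinches $Z_i$ converges to a 1-pinch, which we take as $Z$. For a small $s$ of the chosen sign, $\Phi_s$ carries either $Z$ into the slice of $Z_i$, or $Z_i$ into the slice of $Z$. Both slices have $r$ strands, a contradiction. ∎

## 5. Proof of Theorem 1

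Let $X_f$ be the set of planes $\Pi$ such that, for every $c$, statement (a) holds with a hyperplane $\mu$ for which $K(\Pi,c)$ is $\mu$-bounded. This set is open, by Lemmas 1 and 2 and compactness of the range of $f$.

To prove density, we start from any rational plane $\Pi_0$ and make three arbitrarily small changes. The bounding subspace will be a line, then a plane, then a hyperplane.

### Step 1: a line

The leaves of $\Pi_0$ in $\mathbb T^4$ are 2-tori. For each $c$, choose a regular one by (G1).

If all the chosen leaves miss the corresponding sets $K$, let $v$ be any primitive integer vector of $\Pi_0$. Otherwise one of them contains an essential level circle, and we let $v$ be its class. By (P), every $K(\Pi_0,c)$ meets this leaf in an $\mathbb Rv$-bounded set.

In both cases Lemma 3 applies with $V=\mathbb Rv$ and $E=\Pi_0$. Among planes containing $v$, those meeting every open $\delta$-ball form an open dense set. So there is a rational plane $\Pi_1\ni v$ near $\Pi_0$ whose bands in the cylinders $L/\mathbb Zv$ have bounded diameter on all levels.

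### Step 2: a plane

Each of these bands separates the two ends of its cylinder. Otherwise the lifts of an end-to-end path avoiding it would confine its trajectories to bounded sets. Two disjoint separating continua in a cylinder lie one above the other. Hence Lemma 4 applies to the closed sets considered in this step, and to disjoint unions of two of them.

Take a rational hyperplane $H=\Pi_1+\mathbb Re$. For each $c$, use (G2) to choose a coset $H_c\subset\mathbb T^4$ whose leaves are all $e$-calm. Put $F_c=K(\Pi_1,c)\cap H_c$. If every $F_c$ is $\mathbb Rv$-bounded, choose any rational plane $V$ with $v\in V\subset H$.

Otherwise fix $c$ such that $F_c$ is not $\mathbb Rv$-bounded. On the circle of leaves of $H_c$, choose a smooth function $\beta$ with $\beta\,\partial_ef>0$ at all tangencies. This is possible because the leaves that require the two signs form disjoint closed sets.

For large $M$, the flow of $\beta e+M\nabla_{\Pi_1}f$ maps leaves to leaves and pushes $F_c$ to a disjoint isotopic copy $F'_c$. Apply (P) to $N(F_c)$ and $N(F'_c)$. It shows that $F'_c$, and hence $F_c$, is $V$-bounded for a rational plane $V$ with $v\in V\subset H$. For $c'\ne c$, the set $K(\Pi_1,c')\cap H_c$ is disjoint from $F_c$. So it too is $V$-bounded, by (P).

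In both cases Lemma 3 applies to $V\subset H$. Choose a basis $v,w,e,u$ as in (G3), with $V=\langle v,e\rangle$, $w\in H$, and $\langle v,w\rangle$ very close to $\Pi_1$. For almost every small $s$, the plane $\Pi_2=\langle v+se,w+su\rangle$ has these properties:

- $(\Pi_2,e)$ is generic;
- $v+se$ spans a dense line in $\mathbb T_V$;
- the slices parallel to $V+\Pi_2$ map injectively and densely into $\mathbb T^4$;
- consequently, by Lemma 3, all bands have bounded diameter.

### Step 3: a hyperplane

Fix $c$. By (S1) and Lemma 5, $K(\Pi_2,c)$ is layered. We describe its flattening $N$ in the 2-torus $\mathbb T^4/\mathbb T_V$.

Apply Lemma 6, ignoring one tangency in each leaf that is not $e$-calm. Genericity shows that every band is of one of three kinds:

- *simple*: it has one strand;
- a *fold*: it has two strands, and its slice has no critical leaf;
- *special*: it has two strands and its slice has a critical leaf, or it has three strands and its slice has none.

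A special band uses all the ignored tangencies of the unique coset of weight 2. So there is at most one special band, up to deck translations.

By Lemma 4, a sufficiently small thin rectangle around $I(B)$ contains exactly the segments of the bands in $O$ in the corresponding slices. Its top and bottom miss $N$.

For a simple band, $I(B)$ is a point, and by (S3) each nearby slice has exactly one strand in $O$. Thus $N$ is locally the graph of a continuous function of $t$. Direct this graph towards increasing or decreasing $t$ according as the strand runs towards increasing or decreasing $x$.

Near a fold all other bands are simple, by Lemma 7. The set $N$ has no exit through one vertical side of the rectangle. Through the other it has either no exit, or one incoming and one outgoing exit.

In particular, there are only countably many folds. Enclose the special segment, if there is one, in a rectangle whose sides meet only simple bands. By compactness, finitely many folds lie outside it. Enclose these in disjoint rectangles. Together with the rectangles, $N$ forms a finite directed graph with thickened vertices, possibly including circles. Every vertex other than the special one is isolated or has one incoming and one outgoing edge.

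By (S3) and Lemma 7, the special vertex has 0, 2 or 4 exits. Four exits are distributed between its two sides as $2+2$ or $3+1$. Strand directions alternate, so in either case there are two cyclically opposite exits that are both incoming or both outgoing. These two cannot be joined outside the rectangle. Hence the outside arcs pair adjacent exits, and they can be closed up by disjoint chords inside it.

The first homology of the graph is therefore generated by disjoint simple closed curves. On a 2-torus their classes lie on one rational line. By Lemma 4, **for each $c$, the set $K(\Pi_2,c)$ is $\mu$-bounded for some rational hyperplane $\mu$.**

### Step 4: asymptotics

By compactness of the range of $f$, the last conclusion holds for all planes near $\Pi_2$. Apply (G3) to a family through a nearby nonresonant plane. Only countably many members of that family are resonant. We obtain a nonresonant plane $\Pi_3$ near $\Pi_2$ with $(\Pi_3,e)$ generic for some $e$. We show that $\Pi_3\in X_f$.

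Fix $c$ and its hyperplane $\mu$. By nonresonance, $\Pi_3\cap\mu$ is a line dense in $\mathbb T_\mu$. So Section 4 applies with $V=\mu$, and up to deck translations there are finitely many bands.

There is at most one critical leaf in $\mathbb T^4$, and it becomes calm when one tangency is ignored. A band contains at most one lift of that tangency, since a compact component is disjoint from its deck translates. Calmness depends only on the vector modulo $\Pi_3$, so we may take all the vectors in $\mu$. Lemma 6 now gives $r\le2$ for every band.

Perturb $(f,\Pi_3,c)$ slightly. By Lemma 1, each open trajectory lies, after a deck translation, in one of finitely many sets $O$. In these sets $z$ is bounded, and every window of width $l$ contains a gate with at most two crossings. Let $\gamma$ be a regular open trajectory. Each of its ends tends to $x=+\infty$ or $x=-\infty$.

Suppose both ends tend to $+\infty$; the case of $-\infty$ is symmetric. Split $\gamma$ at a leftmost point. Its two halves contain the two crossings of every gate far to the right. Take a compact arc of $\gamma$ that contains both crossings of one such gate. There are $x_n\to+\infty$ with $x_n\eta\to0$ in $\mathbb T_\mu$. Since regular arcs persist, close copies of this arc occur arbitrarily far to the right. Each copy joins the two halves of $\gamma$ without passing through the leftmost point, which is impossible.

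So $\gamma$ runs from $x=-\infty$ to $x=+\infty$. It never moves back by $l$, because it would then cross some gate three times. For a parameter $\sigma\in\mathbb R$ along $\gamma$, set
$$\tau(\sigma)=\max_{\sigma'\le\sigma}x(\sigma')+\arctan\sigma .$$
This is an increasing homeomorphism of $\mathbb R$, and $|x-\tau|\le l+2$. Since $z$ is bounded, (a) follows. Thus $X_f$ is dense.

For (b), let $\Pi\in X_f$ be nonresonant, and apply Section 4 with $V=\mu$. By Lemma 1, every sufficiently large compact trajectory lies in a translate of one of finitely many sets $O$. By (S2) it crosses no gate, so its width is less than $l$. ∎

## 6. Proof of the Proposition

Let $\mathcal J$ be the space of 2-jets of functions on $\mathbb R^4$, including the base point.

**Lemma 8.** Let $Z\subset\mathcal J^k$ be semialgebraic of codimension greater than $4k$. For $f$ in an open dense subset of $C^\infty(\mathbb T^4)$, no $k$ distinct points of $[0,1)^4$ have their tuple of jets in $Z$.

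*Proof.* After translating each point by a vector in $\{0,1\}^4$, the points lie in one of finitely many closed cubes $Q$ of side $k/(k+1)$. So it suffices to treat $\mathbf p\in Q^k$, for finitely many translates of $Z$.

Let $\mathcal P$ be the space of polynomials of degree less than $3k$ in each variable. Define $\mathcal I_{\mathbf p}f\in\mathcal P$ by Hermite interpolation in each variable. The nodes are the corresponding coordinates of $p_1,\dots,p_k$, each repeated three times. This operator fixes $\mathcal P$ and preserves the 2-jets at the $p_i$. Divided differences are integrals of derivatives, so $\mathcal I_{\mathbf p}f$ is jointly continuous in $(\mathbf p,f)$ and smooth in $\mathbf p$, even where nodes collide.

Consider the pairs $(\mathbf p,q)\in Q^k\times\mathcal P$ such that the $p_i$ are distinct and the jets of $q$ at them lie in $Z$. At distinct points these jets can be prescribed freely. So the pairs form a semialgebraic set of dimension less than $\dim\mathcal P$. Its closure $Z'$ has the same dimension.

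The condition that $(\mathbf p,\mathcal I_{\mathbf p}f)\notin Z'$ for all $\mathbf p\in Q^k$ is open, by compactness. To see that it is dense, add to $f$ a polynomial $q_0\in\mathcal P$, cut off outside $Q$ and extended periodically. The condition fails only if $q_0$ lies in the image of $Z'$ under the smooth map $(\mathbf p,q)\mapsto q-\mathcal I_{\mathbf p}f$. That image is null. ∎

**Lemma 9.** Let $Z_{\lambda,s}\subset\mathcal J^k$, for $(\lambda,s)\in\mathbb R^d\times\mathbb R$, be a semialgebraic family of sets of codimension greater than $4k$. A *solution* is a tuple of points of $\mathbb R^4$, distinct modulo $\mathbb Z^4$, at which the jets of $f$ lie in $Z_{\lambda,s}$. Suppose that solutions with the same $\lambda$ and different $s$ never share a point. Then, for $f$ in an open dense set and for every $\lambda$, almost no $s$ admits a solution.

*Proof.* Suppose the set of such $s$, which is an $F_\sigma$, has positive measure. By countability we may assume that the $i$th point lies in a fixed small subset of $m_i+[0,1)^4$, where $m_i\in\mathbb Z^4$ and these subsets have disjoint images in $\mathbb T^4$.

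By the Lebesgue density theorem, a set of positive measure contains arithmetic progressions $s_1,\dots,s_n$ of any length. The $nk$ points $p_i(s_j)-m_i$ are distinct. Their jets lie in a semialgebraic set of codimension at least $n(4k+1)$.

That set depends on $d+4k+2$ parameters: $\lambda$, the $m_i$, and the progression. Take the union over all real values of these parameters. For a fixed $n>d+4k+2$, the union has codimension greater than $4nk$, and Lemma 8 excludes it. ∎

Morse functions with distinct critical values form an open dense set. We intersect it with the sets given by finitely many applications of Lemma 9. Being a tangency on a given level imposes three equations. Lying in the leaf of another point imposes two.

**(G1).** A tangency in the prescribed plane $L+se$ satisfies $3+2>4$ equations.

**(G2).** Put $H=\Pi+\mathbb Re$ and take $u\notin H$. A leaf of $H+su$ that is not $e$-calm has either a tangency with $\partial_ef=0$, or two tangencies with opposite signs of $\partial_ef$. These impose $3+1+1>4$ and $6+2+1>8$ equations, respectively.

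**(G3).** The planes $\Pi_s$ are pairwise transverse, so only countably many contain a nonzero integer vector. Temporarily give weight 3 to a leaf that violates condition 2 of genericity. A leaf of weight $\omega>0$ contains one of the following sets of *witnesses*.

| $\omega$ | Witnesses |
|---|---|
| 1 | two tangencies; or one with $\partial_ef=0$ |
| 2 | three tangencies; or two with dependent differentials; or one with $df=0$ |
| 3 | four tangencies; or three, one with $\partial_ef=0$; or two, both with $\partial_ef=0$ |

In each case, $k$ witnesses satisfy
$$3k+2(k-1)+(\omega-k+1)=4k+\omega-1$$
independent equations. Placing a further leaf in the same coset of $\Pi_s+\mathbb Re$ costs one equation, after choosing suitable lifts. So the formula $4k+\omega-1$ also holds for several leaves in one coset, with $k$ and $\omega$ the totals.

A failure of condition 2 or 3 involves one coset of weight at least 3, or two cosets of weight at least 2. It is witnessed in at most four leaves and gives at least $4k+2$ equations. A tangency with zero leafwise Hessian gives $6=4+2$ equations. Eliminating $c$ leaves codimension greater than $4k$.

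A point that is a tangency for two different planes $\Pi_s$ is a critical point of $f$. So Lemma 9 handles all configurations in which $df\ne0$ at every witness.

Otherwise exactly one witness is a critical point, because the critical values are distinct. Its leafwise Hessian vanishes for at most two values of $s$, since $d^2f(u,u)\ne0$. In the remaining configurations $k\ge2$. Include the position and value of the critical point in $\lambda$; for a given $f$ there are countably many choices. Delete the equations that involve its value and derivatives, of which there are at most five. At least $4(k-1)+1$ equations remain on the other $k-1$ points, and Lemma 9 applies again. ∎

## 7. Proof of Theorem 2

Choose $f\in S$ that is $C^2$-close to $\cos2\pi x_4$ and is Morse with distinct critical values. Consider the planes $\Pi=\langle\eta,w\rangle$ with $\eta_4=0$, $w_4=1$ and $w$ close to $(0,0,0,1)$. They form an open set. Those for which $\mathbb R\eta$ is dense in a two-dimensional subtorus $T\subset\mathbb T^3\times\{0\}$ are dense in this set. Choose such a plane in $X_f$.

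For $y\in\mathbb T^3\times\{0\}$, the function $z\mapsto f(y+zw)$ has negative second derivative on $[-1/8,1/8]$. It is less than $0.8$ at the endpoints, and its maximum $h(y)$ exceeds $0.9$. The function $h$ is smooth, and its critical points correspond to critical points of $f$. Thus $h$ has a unique global minimum, which is nondegenerate.

Fix $c$ slightly above $\min h$. Then $D=\{h\le c\}$ is a small strictly convex ball, and some coset of $T$ meets it in exactly one point. That coset contains arbitrarily long segments of direction $\eta$ that miss $D$.

Move such a segment slightly, keeping it off $D$, into a coset that meets the interior of $D$. Only two points of $\partial D$ in this coset have $\eta$ as a tangent vector, so we may arrange that the whole line through the segment avoids them. The line is dense in the coset in both directions. Extend the segment at both ends until it first meets $D$.

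Along the resulting segment, $h>c$ in the interior, and $h-c$ has simple zeros at the ends. In the leaf over this segment, $\{f=c,\ |z|<1/8\}$ has two points over each interior point and one over each end. These points form a regular closed trajectory. The segment can be arbitrarily long, while $f$, $\Pi$ and $c$ stay fixed. ∎
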